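\documentclass[a4paper,12pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}{Question}

\newcommand{\Crt}{\operatorname{crt}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\F}{\mathbb{F}_2}

\title{A tanglegram Kuratowski theorem for every crossing number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Czabarka, Sz\'ekely and Wagner proved that every non-planar tanglegram has a non-planar induced subtanglegram with four matching edges. We show that every tanglegram with crossing number at least $k$ has an induced subtanglegram with crossing number at least $k$ and at most $4k$ matching edges, and that $4k$ is best possible for every $k$. Hence, in contrast to graphs, tanglegrams with crossing number at least $k$ are characterized by a finite list of obstructions. We also show that for $k\geq 3$ no finite list characterizes the tanglegrams that have $k$ pairwise crossing edges in every layout, which answers a question of the same authors.
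\end{abstract}

\maketitle

\section{Introduction}

By Kuratowski's Theorem \cite{Kurat}, two minimal obstructions account for all non-planar graphs. Nothing of this kind holds for larger crossing numbers: for every $k\geq 2$ there are infinitely many $3$-connected graphs that are minimal with crossing number at least $k$ \cite{Kochol}. Tanglegrams, which are pairs of rooted binary trees with matched leaves, have a crossing number of their own. Czabarka, Sz\'ekely and Wagner \cite{CSW} proved a Kuratowski theorem for it: a tanglegram is non-planar exactly when it contains one of two tanglegrams of size $4$ as an induced subtanglegram.

Two possible extensions of their theorem are recorded in \cite[Problem~1]{CSS}. Is there a finite list of obstructions for crossing number at least $k$? Is there one for having $k$ pairwise crossing edges in every layout? The second is Question~1 of \cite{CSW}. Czabarka, Smith and Sz\'ekely \cite{CSS} showed that tanglegrams are not well-quasi-ordered, so finiteness is not automatic. Czabarka, Helm and Sz\'ekely \cite{CHS} began a classification of the obstructions for crossing number at least $2$ by proving that each of them contains at least two copies of the obstructions to planarity. To our knowledge, finiteness was open even in this case.

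In this paper we settle both questions. The answer to the first is yes, and the largest obstruction has size exactly $4k$ (Theorem~\ref{thm:main}). The reason is that any induced subtanglegram whose crossing number falls short of that of the whole tanglegram can be improved by adding at most four edges (Theorem~\ref{thm:four}). The answer to the second question is no for every $k\geq 3$ (Theorem~\ref{thm:pairwise}). We start with the definitions.

\section{Tanglegrams}

In a \emph{rooted binary tree} every vertex is either a \emph{leaf}, with no children, or an \emph{internal vertex}, with two. A \emph{tanglegram} $T=(L,R,\sigma)$ consists of a left and a right rooted binary tree and a perfect matching $\sigma$ between their leaves. Its \emph{size} is $|\sigma|$. From now on an \emph{edge} is always an element of $\sigma$, and a \emph{pair} is a set of two edges. We write $V$ for the set of internal vertices of $L$ and $R$. For a non-empty set $Q\subseteq\sigma$, let $r_Q$ be the lowest common ancestor in $L$ of the left ends of the edges in $Q$, and let $\rho_Q$ be the lowest common ancestor in $R$ of their right ends.

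A \emph{layout} of $T$ specifies for every $v\in V$ which child of $v$ is the upper one. This orders the leaves of $L$ from top to bottom on one vertical line, and those of $R$ on another. An order of the leaves of a tree arises in this way exactly when the leaves below each vertex form an interval. The edges are drawn as straight segments, so a pair \emph{crosses} if its left ends and its right ends come in opposite orders. A \emph{switch} at $v\in V$ exchanges the upper and the lower child of $v$ and keeps all other choices. Any two layouts differ by switches at some set of vertices.

We describe trees by bracketing the names of the edges. For instance, the tanglegrams No.~6 and No.~13 of \cite{CSW} are
\[
\text{No.~6:}\ \ L=(((ab)c)d),\ R=(((ad)c)b);\qquad
\text{No.~13:}\ \ L=((ab)(cd)),\ R=((ac)(bd)).
\]
They are shown in Figure~\ref{fig:two}.

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=.6]
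\draw (0,2)--(-1,1.5)--(0,1) (0,3)--(-2,2)--(-1,1.5) (-2,2)--(-3,1.5)--(0,0);
\draw (2,2)--(3,1.5)--(2,1) (2,3)--(4,2)--(3,1.5) (4,2)--(5,1.5)--(2,0);
\draw[dashed] (0,3)--(2,3) (0,2)--(2,2) (0,1)--(2,0) (0,0)--(2,1);
\foreach \y/\n in {3/c,2/a,1/b,0/d}
  {\fill (0,\y) circle (3pt); \fill (2,\y) circle (3pt); \node at (0,\y+.42) {$\n$};}
\begin{scope}[xshift=11cm]
\draw (0,3)--(-1,2.5)--(0,2) (0,1)--(-1,.5)--(0,0) (-1,2.5)--(-3,1.5)--(-1,.5);
\draw (2,3)--(3,2.5)--(2,2) (2,1)--(3,.5)--(2,0) (3,2.5)--(5,1.5)--(3,.5);
\draw[dashed] (0,3)--(2,3) (0,2)--(2,1) (0,1)--(2,2) (0,0)--(2,0);
\foreach \y/\n in {3/a,2/b,1/c,0/d}
  {\fill (0,\y) circle (3pt); \fill (2,\y) circle (3pt); \node at (0,\y+.42) {$\n$};}
\end{scope}
\end{tikzpicture}
\end{center}
\caption{Layouts of No.~6 (left) and No.~13 (right) with one crossing.}\label{fig:two}
\end{figure}

Our examples are built by \emph{substituting} a tanglegram $W$ for an edge $e$ of $T$: we remove $e$, attach the left and right trees of $W$ by identifying their roots with the two ends of $e$, and add the matching of $W$. A layout of the result amounts to a layout of $T$ together with a layout of $W$, and an edge of $W$ crosses an edge outside $W$ exactly when $e$ does.

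\section{Tanglegram crossing number and crossing functions}

The \emph{crossing number} $\Crt(T)$ is the least number of crossing pairs in a layout of $T$, and $T$ is \emph{planar} if $\Crt(T)=0$. Computing $\Crt(T)$ is NP-hard \cite{Fernau}, but fixed-parameter tractable \cite{Bocker,Buchin}. All tanglegrams of size at most $3$ are planar, while No.~6 and No.~13 have crossing number $1$ \cite{CSW}.

The \emph{crossing function} of a layout assigns the value $1\in\F$ to the crossing pairs and $0\in\F$ to all other pairs. For a function $u\colon V\to\F$ and a pair $p$, put
\[
\partial u(p)=u(r_p)+u(\rho_p).
\]
The following description is known. It underlies the reduction of crossing minimization to the Balanced Subgraph problem by B\"ocker, H\"uffner, Truss and Wahlstr\"om \cite{Bocker}.

\begin{lemma}\label{lem:switch}
If $c$ is a crossing function of $T$, then the crossing functions of $T$ are precisely the functions $c+\partial u$ with $u\colon V\to\F$. In particular:
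\begin{enumerate}
\item[(a)] the sum of three crossing functions is a crossing function;
\item[(b)] if $p$ and $q$ are pairs with $r_p=r_q$ and $\rho_p=\rho_q$, then $c(p)+c(q)$ has the same value for all crossing functions $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
A switch at $v$ reverses the order of the left ends of a pair $p$ if and only if $v=r_p$, and that of its right ends if and only if $v=\rho_p$. So switching at all $v$ with $u(v)=1$ adds $\partial u$ to the crossing function. Statements (a) and (b) follow at once.
\end{proof}

\section{Induced subtanglegrams}

A set $S\subseteq\sigma$ determines the \emph{induced subtanglegram} $T[S]$. In each tree we take the smallest subtree containing the ends of the edges in $S$, root it at $r_S$ or $\rho_S$, and suppress the vertices with one child; the matching is $S$. We write $T-P$ for $T[\sigma\setminus P]$ and $T-e$ for $T-\{e\}$, and we set $\Crt(T[\emptyset])=0$. The layouts of $T[S]$ are exactly the restrictions of the layouts of $T$. Hence $\Crt(T[S])$ does not decrease when $S$ grows.

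A crossing function of $T$ is \emph{optimal on $S$} if it takes the value $1$ on exactly $\Crt(T[S])$ of the pairs contained in $S$. We will assemble new layouts from pieces of old ones, and a standard exchange argument shows that this preserves optimality.

\begin{lemma}\label{lem:exchange}
Let $c,c',c''$ be crossing functions with $c''(p)\in\{c(p),c'(p)\}$ for every pair $p\subseteq S$. If $c$ and $c'$ are optimal on $S$, then so is $c''$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:switch}(a), $c'''=c+c'+c''$ is a crossing function. On each pair $p\subseteq S$, the values of $c''$ and $c'''$ are those of $c$ and $c'$ in some order. So $c''$ and $c'''$ together have $2\Crt(T[S])$ crossings inside $S$, and each of them has at least $\Crt(T[S])$.
\end{proof}

The \emph{span} $\spn{Q}$ of a non-empty set $Q\subseteq\sigma$ is the set of edges whose left end is a descendant of $r_Q$ and whose right end is a descendant of $\rho_Q$ (a vertex counts as its own descendant). We abbreviate $\spn{\{e,f\}}$ to $\spn{e,f}$. Two simple facts will be used repeatedly.
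\begin{itemize}
\item A non-empty set $N$ is contained in $\spn{Q}$ if and only if $r_{Q\cup N}=r_Q$ and $\rho_{Q\cup N}=\rho_Q$. In this case $\spn{N}\subseteq\spn{Q}$.
\item If three edges $e,f,g$ are pairwise non-crossing in some layout, with $f$ between $e$ and $g$, then $f\in\spn{e,g}$.
\end{itemize}
We say that a pair $q$ \emph{represents} $Q$ if $q\subseteq Q$, $r_q=r_Q$ and $\rho_q=\rho_Q$.

\begin{lemma}\label{lem:rep}
Every set $Q$ of at least two edges is represented by some pair.
\end{lemma}

\begin{proof}
The two children of $r_Q$ split $Q$ into two non-empty parts, and so do the two children of $\rho_Q$. We need a pair that is separated by both splits. Take $e,f\in Q$ separated by the left split. If the right split does not separate them, take $g$ in the other part of the right split. The left split separates $g$ from one of $e$ and $f$.
\end{proof}

The next two lemmata provide two ways of combining layouts.

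\begin{lemma}\label{lem:project}
Let $c,c'$ be crossing functions and let $N$ be a non-empty set of edges. There is a crossing function $c''$ such that
\[
c''(p)=c(p)+c(q)+c'(q)
\]
for every pair $p$ and every pair $q$ that represents $p\cup N$.
\end{lemma}

\begin{proof}
Write $c+c'=\partial u$. For $v\in V$, let $u_N(v)$ be the value of $u$ at the lowest common ancestor of $v$ and $r_N$ if $v$ is in $L$, and at that of $v$ and $\rho_N$ if $v$ is in $R$. If $q$ represents $p\cup N$, then
\begin{equation}\label{eq:project}
\partial u_N(p)=u(r_{p\cup N})+u(\rho_{p\cup N})=\partial u(q).
\end{equation}
So we can take $c''=c+\partial u_N$.
\end{proof}

Fix a layout $\Lambda$ and an edge $m$. If $v\in V$ is not an ancestor of an end of $m$, then the leaves descending from $v$ lie all above or all below the end of $m$ on their line. We call $v$ \emph{high} or \emph{low} accordingly. A pair $p$ is \emph{high} if $r_p$ or $\rho_p$ is high, and \emph{low} if $r_p$ or $\rho_p$ is low. Thus $p$ is neither high nor low exactly when $m\in\spn{p}$. Note that an edge lying below $m$ at both ends belongs to no high pair, and an edge lying above $m$ at both ends belongs to no low pair.

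\begin{lemma}\label{lem:side}
Suppose that $m$ crosses at most one edge in $\Lambda$. Then no pair is both high and low. Moreover, for any crossing functions $c,c'$ there is a crossing function $c''$ such that
\begin{enumerate}
\item[(a)] $c''(p)=c(p)$ if $p$ is not high;
\item[(b)] $c''(p)=c'(p)$ if $p=\{e,f\}$ is high and $c,c'$ agree on $\{m,e\}$ and on $\{m,f\}$.
\end{enumerate}
The same holds with ``low'' in place of ``high''.
\end{lemma}

\begin{proof}
If one of $r_p,\rho_p$ were high and the other low, both edges of $p$ would cross $m$ in $\Lambda$. This proves the first statement.

Write $c+c'=\partial u$, and define $u_{\{m\}}$ as in the proof of Lemma~\ref{lem:project}. The function $u+u_{\{m\}}$ vanishes on the ancestors of the ends of $m$. Let $u'$ be equal to $u+u_{\{m\}}$ on the high vertices and to $0$ elsewhere, and put $c''=c+\partial u'$. Then (a) is clear. If $p=\{e,f\}$ is high, then neither $r_p$ nor $\rho_p$ is low, so $u'$ agrees with $u+u_{\{m\}}$ at both of these vertices. By \eqref{eq:project},
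\[
c''(p)=c(p)+\partial u(p)+\partial u(q)=c'(p)+c(q)+c'(q),
\]
where $q$ represents $\{e,f,m\}$. Since $m\notin\spn{p}$, the pair $q$ is not $p$, so it is $\{m,e\}$ or $\{m,f\}$. This gives (b). The proof for low pairs is symmetric.
\end{proof}

We can now prove the key lemma.

\begin{lemma}\label{lem:five}
Let $P$ be a set of five edges of $T$ such that $\Crt(T-x)=\Crt(T-P)$ for every $x\in P$. Then $\Crt(T)=\Crt(T-P)$.
\end{lemma}

\begin{proof}
Put $S=\sigma\setminus P$. For $x\in P$, extend a layout of $T-x$ with $\Crt(T[S])$ crossings arbitrarily to a layout $\Lambda_x$ of $T$, and let $c_x$ be its crossing function. The pairs inside $S$ already account for at least $\Crt(T[S])$ crossings. Therefore $c_x$ is optimal on $S$, and
\begin{equation}\label{eq:clean}
c_x(p)=0\quad\text{whenever $p$ meets $P$ and $x\notin p$.}
\end{equation}
Our goal is a crossing function that is optimal on $S$ and vanishes on all pairs that meet $P$.

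By \eqref{eq:clean}, the four edges of $P\setminus\{x\}$ are pairwise non-crossing in $\Lambda_x$, so they are ordered from top to bottom. Call the first and the last of them \emph{outer} in $\Lambda_x$, and the other two \emph{inner}. We claim that some edge of $P$ is outer in one of the five layouts and inner in another. Otherwise every edge of $P$ has a fixed type, and three of the five have the same type. If $x$ is a fourth edge of $P$, then $\Lambda_x$ has three edges of the same type, which is impossible.

Fix an edge $m\in P$ that is outer in one layout and inner in another. We use these two properties in turn.

\smallskip
\emph{Step 1. There is a crossing function $c$, optimal on $S$, such that}
\begin{equation}\label{eq:step1}
c(p)=0\quad\text{\emph{whenever $p$ meets $P$ and $m\in\spn{p}$.}}
\end{equation}

Take a layout in which $m$ is outer, and let $m,x,n,z$ be its four ordered edges, listed starting from $m$. Put $N=\{m,n\}$. Then
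\[
x\in\spn{N}\qquad\text{and}\qquad n\in\spn{m,z}.
\]
By Lemma~\ref{lem:project} there is a crossing function $c$ with $c(p)=c_z(p)+c_z(q)+c_x(q)$ whenever $q$ represents $p\cup N$. We claim that
\begin{equation}\label{eq:hybrid}
c(p)=\begin{cases}
c_x(p)&\text{if }N\subseteq\spn{p},\\
c_z(p)&\text{if }N\not\subseteq\spn{p}\text{ and }z\notin p.
\end{cases}
\end{equation}
In the first case $p$ itself represents $p\cup N$, and we take $q=p$. In the second case, take a pair $q$ that represents $(p\cup N)\setminus\{x\}$. As $x\in\spn{N}$, it also represents $p\cup N$. It differs from $p$ because $N\not\subseteq\spn{p}$, so it meets $N$. It contains neither $x$ nor $z$, so $c_x(q)=c_z(q)=0$ by \eqref{eq:clean}. This proves \eqref{eq:hybrid}. Since \eqref{eq:hybrid} covers all pairs inside $S$, Lemma~\ref{lem:exchange} shows that $c$ is optimal on $S$.

Now let $p$ be a pair that meets $P$ and has $m\in\spn{p}$. Suppose first that $n\notin\spn{p}$. Then $z\notin p$, since otherwise $n\in\spn{m,z}\subseteq\spn{p}$. Hence $c(p)=c_z(p)=0$.

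Suppose next that $n\in\spn{p}$, so that $c(p)=c_x(p)$. By \eqref{eq:clean} this is $0$ unless $p=\{x,f\}$ for some edge $f$. In that case let $q$ represent $N\cup\{f\}$. From $x\in\spn{N}$ and $N\subseteq\spn{p}$ we get $r_q=r_{p\cup N}=r_p$ and $\rho_q=\rho_{p\cup N}=\rho_p$. The pair $q$ meets $N$ and does not contain $x$, so $c_x(q)=0$. As $|P|=5$, we can choose $w\in P\setminus\{m,n,x,f\}$, and then $c_w(p)=c_w(q)=0$ by \eqref{eq:clean}. Lemma~\ref{lem:switch}(b) now gives $c_x(p)=c_x(q)=0$. This proves \eqref{eq:step1}.

\smallskip
\emph{Step 2. There is a crossing function, optimal on $S$, that vanishes on all pairs meeting $P$.}

Let $\Lambda$ be one of the five layouts in which $m$ is inner. Among its four ordered edges, let $a$ be one above $m$ and $b$ one below $m$. By \eqref{eq:clean}, $m$ crosses at most one edge in $\Lambda$. Define high and low pairs with respect to $\Lambda$ and $m$. No high pair contains $b$, and no low pair contains $a$.

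If $e$ belongs to a high pair, then $e\neq b$, so $c$ and $c_b$ both vanish on $\{m,e\}$, by \eqref{eq:step1} and \eqref{eq:clean}. Lemma~\ref{lem:side} therefore gives a crossing function $c'$ that equals $c_b$ on the high pairs and $c$ on all other pairs. It is optimal on $S$ by Lemma~\ref{lem:exchange}, and it still satisfies \eqref{eq:step1}. The same argument, applied to $c'$, $c_a$ and the low pairs, gives a crossing function $c''$ that is optimal on $S$ and satisfies
\[
c''(p)=\begin{cases}
c_b(p)&\text{if $p$ is high},\\
c_a(p)&\text{if $p$ is low},\\
c(p)&\text{if }m\in\spn{p}.
\end{cases}
\]
If $p$ meets $P$, then $c''(p)=0$, by \eqref{eq:clean} in the first two cases and by \eqref{eq:step1} in the third.

\smallskip
A layout with crossing function $c''$ has exactly $\Crt(T[S])$ crossings. Hence $\Crt(T)=\Crt(T[S])$.
\end{proof}

\section{Crossing-critical tanglegrams}

Following \cite{CHS}, we call $T$ \emph{$k$-crossing-critical} if $\Crt(T)\geq k$ while all of its proper induced subtanglegrams have crossing number less than $k$. The crossing number of $T$ itself may exceed $k$. A tanglegram has crossing number at least $k$ if and only if it has a $k$-crossing-critical induced subtanglegram.

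\begin{theorem}\label{thm:main}
For every $k\geq 1$, the largest size of a $k$-crossing-critical tanglegram is exactly $4k$. In particular, there are only finitely many $k$-crossing-critical tanglegrams, and $\Crt(T)\geq k$ holds if and only if $T$ has an induced subtanglegram of size at most $4k$ with crossing number at least $k$.
\end{theorem}

The upper bound is a consequence of the following stronger statement.

\begin{theorem}\label{thm:four}
Let $T=(L,R,\sigma)$ be a tanglegram and let $S\subseteq\sigma$ satisfy $\Crt(T[S])<\Crt(T)$. Then there is a set $P$ of at most four edges such that $\Crt(T[S\cup P])>\Crt(T[S])$.
\end{theorem}

The case $S=\emptyset$, together with an inspection of the thirteen tanglegrams of size $4$, is the theorem of \cite{CSW} that No.~6 and No.~13 are the only $1$-crossing-critical tanglegrams. Our proof does not use that theorem, and so gives a new proof of it.

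\begin{corollary}
Every $2$-crossing-critical tanglegram has size at most $8$.
\end{corollary}

This reduces the classification proposed in \cite{CHS} to a finite computation, which we have not carried out.

Richter and Thomassen \cite{RT} showed that the crossing number of a $k$-crossing-critical graph is at most linear in $k$. Anderson et al.\ \cite{Anderson} proved that deleting an edge from a tanglegram of size $n\geq 3$ lowers its crossing number by at most $n-3$. Combined with Theorem~\ref{thm:main}, this gives the analogous bound for tanglegrams.

\begin{corollary}
If $T$ is $k$-crossing-critical, then $\Crt(T)\leq (k-1)+(4k-3)=5k-4$.
\end{corollary}

The extremal examples constructed below suggest a question about the case of equality.

\begin{question}
Can the edges of every $k$-crossing-critical tanglegram of size $4k$ be partitioned into $k$ sets, each of which induces No.~6 or No.~13?
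\end{question}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Let $P\subseteq\sigma\setminus S$ be minimal under inclusion such that $T'=T[S\cup P]$ has larger crossing number than $T[S]$. Such a set exists, because $\Crt(T)>\Crt(T[S])$. Suppose that $P$ has a five-element subset $P'$. By minimality and monotonicity,
\[
\Crt(T'-x)=\Crt(T'-P')=\Crt(T[S])\qquad\text{for every }x\in P'.
\]
Lemma~\ref{lem:five}, applied to $T'$ and $P'$, gives $\Crt(T')=\Crt(T[S])$, a contradiction. Hence $|P|\leq 4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T$ be $k$-crossing-critical. Start with $S=\emptyset$, and enlarge $S$ by Theorem~\ref{thm:four} as long as $\Crt(T[S])<k$. Each step adds at most four edges and raises $\Crt(T[S])$ by at least one. After at most $k$ steps we have $\Crt(T[S])\geq k$ and $|S|\leq 4k$. As $T$ is $k$-crossing-critical, $S=\sigma$.

For the lower bound, take a planar tanglegram of size $k$ and substitute No.~6 or No.~13 for each of its edges. The result has size $4k$. Each of the $k$ copies contains a crossing in every layout, so the crossing number is at least $k$. If any edge is deleted, its copy becomes planar. The other $k-1$ copies can be drawn with one crossing each, and no two different copies need to cross. So every proper induced subtanglegram has crossing number at most $k-1$.
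\end{proof}

\section{Pairwise crossing edges}

Let $\pi(T)$ be the largest $j$ such that every layout of $T$ has $j$ pairwise crossing edges. Then $\pi(T)\geq 2$ means that $T$ is non-planar, and this property has two minimal obstructions. Question~1 of \cite{CSW} asks whether a finite list also exists for the property $\pi(T)\geq k$ when $k\geq 3$.

\begin{theorem}\label{thm:pairwise}
For every $k\geq 3$ there are infinitely many tanglegrams $T$ such that $\pi(T)\geq k$ but $\pi(T')<k$ for all proper induced subtanglegrams $T'$ of $T$. Hence the property $\pi(T)\geq k$ is not characterized by any finite list of induced subtanglegrams.
\end{theorem}

\begin{proof}
Substituting a tanglegram $W$ for all four edges of No.~13 gives a tanglegram with $\pi\geq 2\pi(W)$, because two of the four copies cross in every layout. So $\pi$ is unbounded. Deleting an edge never raises $\pi$ and lowers it by at most one, and a single edge has $\pi=1$. We can therefore fix a tanglegram $W$ with $\pi(W)=k-1$.

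For $t\geq 1$, let $T_t$ be the tanglegram with edges $m,z_0,z_1,\dots,z_{2t}$ and trees
\begin{align*}
L&=\Big(\big(\cdots((m\,(z_0z_1))\,(z_2z_3))\cdots(z_{2t-2}z_{2t-1})\big)\,z_{2t}\Big),\\
R&=\Big(\big(\cdots((m\,(z_1z_2))\,(z_3z_4))\cdots(z_{2t-1}z_{2t})\big)\,z_0\Big).
\end{align*}
Thus $T_1$ is No.~6. Let $T_t^*$ be obtained from $T_t$ by substituting a copy of $W$ for each of $m$ and $z_{2t}$.

We claim that $m$ or $z_{2t}$ is crossed in every layout of $T_t$. Suppose that $m$ is not crossed, so that each $z_i$ lies entirely above or entirely below $m$. The edges $z_i$ and $z_{i+1}$ end at sibling leaves in one of the trees, so they lie on the same side of $m$. Hence $z_0$ and $z_{2t}$ lie on the same side of $m$. A subtree of $L$ contains the ends of $m$ and $z_0$ but not that of $z_{2t}$, so on the left $z_0$ is nearer to $m$ than $z_{2t}$ is. Likewise, on the right $z_{2t}$ is nearer to $m$ than $z_0$ is. So $z_0$ crosses $z_{2t}$, and the claim follows. Consequently, in every layout of $T_t^*$ some edge crosses all edges of a copy of $W$, and $\pi(T_t^*)\geq k$.

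Now let $1\leq i\leq 2t-1$, and order the ends of the edges of $T_t-z_i$ as follows:
\begin{align*}
\text{left:}&\quad z_{i-1},\dots,z_1,\ z_0,\ m,\ z_{i+1},\dots,z_{2t};\\
\text{right:}&\quad z_0,\ z_{i-1},\dots,z_1,\ m,\ z_{i+1},\dots,z_{2t}.
\end{align*}
The leaves below each vertex form an interval, so this is a layout. Its only crossing pairs are $\{z_0,z_j\}$ with $1\leq j<i$. In particular, $m$ and $z_{2t}$ are not crossed, and no three edges cross pairwise. Drawing both copies of $W$ without $k$ pairwise crossing edges, we get $\pi(T_t^*-z_i)\leq\max(2,k-1)=k-1$.

So an induced subtanglegram of $T_t^*$ that is minimal with $\pi\geq k$ contains all of $z_1,\dots,z_{2t-1}$. As $t$ is arbitrary, there are minimal tanglegrams of unbounded size. A list characterizing the property $\pi\geq k$ would have to include all of them.
\end{proof}

\end{document}
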